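\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\vep}{\varepsilon}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\FT}[1]{\widehat{#1}}
\newcommand{\ommin}{\omega_{\min}}
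\newcommand{\ommax}{\omega_{\max}}
\newcommand{\win}{w^{\mathrm{in}}}
\newcommand{\werr}{w^{\mathrm{err}}}

\title{A Short Proof of the Kinetic Limit\\ for Lattice Waves in a Random Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a harmonic crystal whose masses fluctuate independently with
amplitude $\sqrt{\vep}$. Lukkarinen and Spohn proved that, on space and time
scales $\vep^{-1}$, the averaged Wigner function converges to the solution of
a linear Boltzmann equation. We give a short, self-contained proof of their
theorem, under the original hypotheses and for all kinetic times. The
resolvent is approximated by a sum over self-avoiding scattering paths. A
two-step recursion, obtained from the Schwarz inequality, replaces the
classification and estimation of Feynman graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

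A wave packet in a perfect crystal keeps its wave number and travels with the
group velocity. If the crystal is a mixture of isotopes, each atom scatters a
small part of the wave, and over long distances the wave number is
randomized. The standard model for this situation is
\begin{equation}\label{eq:newton}
 (1+\sqrt{\vep}\,\xi_y)^{-2}\,\ddot q_y=-(\Omega^2q)_y,\qquad y\in\Z^3 .
\end{equation}
Here $\Omega$ multiplies the Fourier transform by the dispersion relation
$\omega(k)$, and the $\xi_y$ are independent and centred, with variance $D$.
For small $\vep$ the mean free path is of order $\vep^{-1}$. Kinetic theory
predicts that on this scale the energy density in phase space solves
\begin{align}\label{eq:boltzmann}
 &\partial_tW(x,k,t)+\frac{\nabla\omega(k)}{2\pi}\cdot\nabla_xW(x,k,t)
 \nonumber\\
 &\qquad=2\pi D\int\rmd k'\,\omega(k')^2\delta(\omega(k)-\omega(k'))
 \bigl(W(x,k',t)-W(x,k,t)\bigr).
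\end{align}
Formal derivations for many kinds of waves are given in \cite{RPK}.

The first proofs of such limits concerned the random Schr\"odinger equation.
Spohn \cite{Spohn} treated short kinetic times, Erd\H{o}s and Yau \cite{EY}
all kinetic times, and Chen \cite{Chen} the lattice model. The passage from
\eqref{eq:newton} to \eqref{eq:boltzmann} is the theorem of Lukkarinen and
Spohn \cite{LS}, and Butz \cite{Butz} later treated waves in the continuum.
These works expand the evolution in powers of the disorder and write the
average as a sum of graphs. In \cite{LS} the graphs are divided into higher
order, crossing, nested, and simple ones, and each class has its own
estimates. Since the number of graphs grows factorially, the expansion is
stopped at an order of about $|\ln\vep|/\ln|\ln\vep|$. At that order
unitarity does not yet make the remainder small, and a second expansion, the
partial time integration, is needed.

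Much of the later work aims at longer times for the Schr\"odinger equation.
Erd\H{o}s, Salmhofer, and Yau \cite{ESY} and Hern\'andez \cite{Her} reach
diffusive scales by refined graph estimates; see \cite{BC} for a recent
reformulation of the algorithm of \cite{ESY}. Black, Drogin, and Hern\'andez
\cite{BDH1,BDH2} avoid graphs by using the noncommutative Khintchine
inequality, Gaussian concentration, and self-consistent equations. Their
diffusion theorems are for the Gaussian Anderson model, and concern the
resolvent at noncritical energies or time averages of the evolution. Further
recent references are listed in \cite{Gao}. The theorem of \cite{LS} asks
for a fixed time, an arbitrary bounded single-site law, a general dispersion
relation, and initial data which may concentrate on any energy shell.

Our purpose is to prove that theorem by elementary means. We write down an
approximate resolvent at distance $s\vep$ from the real axis, where $s$ is a
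large constant. The Fourier integral which returns us to the kinetic time $t$
costs only a factor $\rme^{st}$, so the size of $s$ does not restrict $t$. The
approximation is multilinear in independent centred variables, one for each
site, and its terms are therefore orthogonal. If $a_n$ is the sum of the
squared norms of the coefficients of degree $n$, the Schwarz inequality gives
\begin{equation}\label{eq:introrec}
 a_n\le\tfrac18\,a_{n-1}+Cn^2\vep^{\gamma/4}a_{n-2},
\end{equation}
with $\gamma>0$ determined by $\omega$. The last term bounds all interference
between different orderings of the scatterers. It carries a factor $n^2$
where a count of graphs would give $n!$. Hence $a_n$ decays geometrically up
to $n\approx\log_2\vep^{-1}$, and at this order the crudest resolvent bound
disposes of the remainder. The recursion behind \eqref{eq:introrec} also
yields the Laplace transform of \eqref{eq:boltzmann}.

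Several ingredients are borrowed. Keeping only self-avoiding paths is
Twersky's approximation \cite{Twersky}. Choosing the background medium so
that the single-site scattering amplitude has mean zero is the coherent
potential approximation of Soven and Taylor \cite{Soven,Taylor}.
Non-repeating paths with a renormalized propagator also form the main term in
\cite{ESY}. From \cite{BDH2} we take the idea of controlling all recollisions
at once by an $\ell_4$-norm of a resolvent, and the identity which relates
this norm to the crossing integral. Chaos decompositions have been applied to
random Schr\"odinger operators in \cite{DS}. Solving a resolvent equation
recursively in the degree, with a splitting into diagonal and off-diagonal
terms, is familiar from driven diffusive systems \cite{LQSY,CGT}. What is new
here, to our knowledge, is the recursion of Section \ref{sec:recursion} and
the resulting proof of the kinetic limit. The proof uses only textbook
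analysis, and no result of the works just cited.

\section{Main result}

The model, the assumptions, and the theorem in this section are those of
\cite[Section 2]{LS}.

\subsection{Discrete wave equation}

Let $\T^3=\R^3/\Z^3$ and $\ell_2=\ell_2(\Z^3,\C)$, with Fourier transform
$\FT\phi(k)=\sum_y\rme^{-\ci2\pi k\cdot y}\phi(y)$. A star denotes complex
conjugation or the adjoint. Scalar products are linear in the second
argument. The operator $\Omega$ multiplies $\FT\phi$ by $\omega$.

The real random variables $\xi_y$, $y\in\Z^3$, are independent and identically
distributed, with a law independent of $\vep$, and
\[
 |\xi_y|\le\bar\xi,\qquad \E[\xi_y]=0,\qquad \E[\xi_y^2]=D .
\]
Let $c$ be multiplication by $c_y=1+\sqrt{\vep}\,\xi_y$, where
$\sqrt{\vep}\,\bar\xi<1$. In the variables
$\psi_\pm=\frac12(\Omega q\pm\ci c^{-1}\dot q)$, equation \eqref{eq:newton} is
solved by
\begin{equation}\label{eq:H}
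 \psi(t)=\rme^{-\ci tH_\vep}\psi(0),\qquad
 H_\vep=\frac12\begin{pmatrix}\Omega c+c\Omega&-\Omega c+c\Omega\\
 \Omega c-c\Omega&-\Omega c-c\Omega\end{pmatrix}.
\end{equation}
The operator $H_\vep$ is bounded and self-adjoint on $\ell_2\oplus\ell_2$. We
allow any initial vector in this space, whether or not it comes from a real
displacement field.

\subsection{Wigner function and assumptions}

For $p\in\R^3$ put $k^\pm=k\pm\vep p/2$. For a bounded function $f$ on $\T^3$
define the operator $B_{p,f}$ on $\ell_2$, which also depends on $\vep$, by
\begin{equation}\label{eq:B}
 \mean{\phi',B_{p,f}\phi}
 =\int_{\T^3}\rmd k\,\FT{\phi'}(k^-)^*f(k)\FT\phi(k^+).
\end{equation}
Then $\norm{B_{p,f}}\le\norm f_\infty$, and $B_{p,1}$ is multiplication by
$\rme^{-\ci2\pi\vep p\cdot y}$. The $(++)$-component of the Wigner function
of $\psi$ acts on $J\in\cS(\R^3\times\T^3)$ by
\begin{equation}\label{eq:wigner}
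 \mean{J,W^\vep_{++}[\psi]}
 =\int_{\R^3}\rmd p\,\mean{\psi_+,B_{p,\FT J(p,\cdot)^*}\psi_+},
\end{equation}
where $\FT J(p,k)=\int\rmd x\,\rme^{-\ci2\pi p\cdot x}J(x,k)$. The limit
$\vep\to0$ is taken along an arbitrary sequence.

\begin{assumption}[Initial conditions]\label{ass:IC}
The vectors $\psi^\vep\in\ell_2\oplus\ell_2$ are nonrandom and satisfy:
\begin{itemize}
\item[\rm(IC1)] $\sup_\vep\norm{\psi^\vep}<\infty$.
\item[\rm(IC2)] $\lim_{M\to\infty}\limsup_{\vep\to0}
 \sum_{|y|>M/\vep}|\psi^\vep(y)|^2=0$.
\item[\rm(IC3)] For some finite positive Borel measure $\mu_0$ on
 $\R^3\times\T^3$ and all $J\in\cS(\R^3\times\T^3)$, one has
 $\mean{J,W^\vep_{++}[\psi^\vep]}\to\int\mu_0(\rmd x\,\rmd k)\,J(x,k)^*$.
\end{itemize}
\end{assumption}

\begin{assumption}[Dispersion relation]\label{ass:DR}
There are constants $C>0$, $0<\gamma\le1$, and integers $d_1,d_2\ge0$ such
that:
\begin{itemize}
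\item[\rm(DR1)] $\omega:\T^3\to\R$ is smooth and even.
\item[\rm(DR2)] $\ommin=\min\omega>0$. We also write $\ommax=\max\omega$.
\item[\rm(DR3)] For all $t\in\R$ and $f\in C^\infty(\T^3)$,
\[
 \Bigl|\int_{\T^3}\rmd k\,f(k)\rme^{-\ci t\omega(k)}\Bigr|
 \le C(1+|t|)^{-3/2}\norm f_{C^{d_1}} .
\]
\item[\rm(DR4)] For all $k\in\T^3$, $E_1,E_2,E_3\in\R$, $0<\eta\le1$, and all
choices of the three signs, with $k_3=k_1-k_2+k$,
\[
 \int_{(\T^3)^2}\rmd k_1\rmd k_2\prod_{j=1}^3
 \frac1{|E_j\pm\omega(k_j)+\ci\eta|}
 \le C\eta^{\gamma-1}(1+|\ln\eta|)^{d_2}.
\]
\end{itemize}
\end{assumption}

\subsection{Main Theorem}

The measure $\rho_E(\rmd k)=\delta(E-\omega(k))\,\rmd k$ is defined as the
weak limit
\begin{equation}\label{eq:rho}
 \rho_E(\rmd k)=\lim_{\eta\to0^+}
 \frac{\eta}{\pi}\,\frac{\rmd k}{(E-\omega(k))^2+\eta^2}.
\end{equation}
By Lemma \ref{lem:rho} it exists, is carried by $\{\omega=E\}$, depends weakly
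continuously on $E$, and $\bar\rho=\sup_E\rho_E(\T^3)$ is finite. Set
\begin{equation}\label{eq:nu}
 \nu_k=2\pi D\,\omega(k)^2\rho_{\omega(k)},\qquad \sigma(k)=\nu_k(\T^3).
\end{equation}
Let $k(t)$ be the Markov process which jumps from $k$ into $\rmd k'$ at rate
$\nu_k(\rmd k')$, and let $\dot x(t)=\nabla\omega(k(t))/2\pi$. We denote by
$\mu_t$ the distribution of $(x(t),k(t))$ when the initial distribution is
$\mu_0$. Its forward equation is \eqref{eq:boltzmann}.

\begin{theorem}[Lukkarinen and Spohn {\cite[Theorem 2.3]{LS}}]\label{thm:main}
Suppose that Assumptions \ref{ass:IC} and \ref{ass:DR} hold. For every $t\ge0$
and $J\in\cS(\R^3\times\T^3)$,
\[
 \lim_{\vep\to0}
 \E\bigl[\mean{J,W^\vep_{++}[\rme^{-\ci tH_\vep/\vep}\psi^\vep]}\bigr]
 =\int_{\R^3\times\T^3}\mu_t(\rmd x\,\rmd k)\,J(x,k)^* .
\]
\end{theorem}

Section \ref{sec:proof} reduces the theorem to a statement about a single
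operator $B_{p,f}$. In Section \ref{sec:expansion} we construct the
approximate solution, prove the recursion, and bound the error. Section
\ref{sec:mainterm} computes the limit. Two standard facts, on the measures
$\rho_E$ and on the initial Wigner function, are proved in the appendices.
Assumption (DR3) is used only in Lemma \ref{lem:rho}, and (DR4) only in Lemma
\ref{lem:G}.

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $p\in\R^3$, and write $B_f=B_{p,f}$ and $u(k)=p\cdot\nabla\omega(k)$. For
$f\in C(\T^3)$ let
\begin{equation}\label{eq:ft}
 f_t(k)=\mathbf E_k\Bigl[\rme^{-\ci\int_0^t\rmd t'\,u(k(t'))}f(k(t))\Bigr],
\end{equation}
where $\mathbf E_k$ refers to the jump process started at $k$.

\begin{proposition}\label{prop:main}
Let $t>0$, $p\in\R^3$, and $f\in C(\T^3)$. Then $f_t$ is continuous. With
$\psi(t)=\rme^{-\ci tH_\vep}\psi$, uniformly in nonrandom $\psi$ with
$\norm\psi\le1$,
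\[
 \lim_{\vep\to0}\Bigl(\E\bigl[\mean{\psi_+(t/\vep),B_f\psi_+(t/\vep)}\bigr]
 -\mean{\psi_+,B_{f_t}\psi_+}\Bigr)=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $t=0$ is (IC3). For $t>0$, (IC1) lets us apply the Proposition to
$\psi=\psi^\vep$. Together with Lemma \ref{lem:initial}, it shows that
$\E[\mean{\psi_+(t/\vep),B_f\psi_+(t/\vep)}]$ converges to
\[
 \int\mu_0(\rmd x\,\rmd k)\,\rme^{-\ci2\pi p\cdot x}f_t(k)
 =\int\mu_t(\rmd x\,\rmd k)\,\rme^{-\ci2\pi p\cdot x}f(k).
\]
Take $f=\FT J(p,\cdot)^*$ and integrate over $p$ as in \eqref{eq:wigner}. The
integrand is at most $C\sup_k|\FT J(p,k)|$, so dominated convergence and
Fourier inversion give the claim.
\end{proof}

\section{Self-avoiding expansion (proof of Proposition \ref{prop:main})}
\label{sec:expansion}

From now on $\norm\psi\le1$, $\norm f_\infty\le1$, and $\vep$ is sufficiently
small. Constants $C$, error terms, and the threshold for $\vep$ may depend on
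$\omega$, $t$, $p$, and the law of $\xi_0$. They are uniform in $\psi$, in the
realization of $\xi$, and in all sites, wave numbers, and energies, unless we
say otherwise.

\subsection{Resolvent representation and the approximate solution}

Fix the parameters
\begin{equation}\label{eq:parameters}
 K=1+2\ommax\bar\xi,\qquad \lambda=K\sqrt\vep,\qquad
 s=32\pi K^2\bar\rho,\qquad N=\lceil\log_2\vep^{-1}\rceil .
\end{equation}
The energy $E$ ranges over $I=[\ommin/2,\,2\ommax]$, and $z=E+\ci s\vep$. We
define
\[
 R=2z\,(\Omega^2-z^2c^{-2})^{-1},\qquad
 \cI[h]=\frac1{2\pi\ci}\int_I\rmd E\,\rme^{-\ci tz/\vep}h(E).
\]

\begin{lemma}\label{lem:resolvent}
For every realization of $\xi$ and every $h\in L^2(I,\ell_2)$,
\begin{align}
 \norm{\psi_+(t/\vep)-\cI[R\psi_+]}&\le C\sqrt\vep,\label{eq:rep}\\
 \norm{\cI[Rh]}^2&\le\frac C\vep\int_I\rmd E\,\norm{h(E)}^2.\label{eq:stab}
\end{align}
\end{lemma}

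\begin{proof}
Let $\Lambda=(c\Omega^2c)^{1/2}$, so that $R=2z\,c(\Lambda^2-z^2)^{-1}c$. The
square root is analytic near the spectrum of $\Omega^2$, and Cauchy's formula
gives $\norm{\Lambda-\Omega}\le C\sqrt\vep$.

By \eqref{eq:H}, the vectors $\psi_{\rm s}=\psi_++\psi_-$ and
$\psi_{\rm d}=\psi_+-\psi_-$ evolve according to
$\ci\dot\psi_{\rm s}=\Omega c\psi_{\rm d}$ and
$\ci\dot\psi_{\rm d}=c\Omega\psi_{\rm s}$. Hence
$\varphi=\frac12(\psi_{\rm d}+\Lambda^{-1}c\Omega\psi_{\rm s})$ solves
$\ci\dot\varphi=\Lambda\varphi$. Since
$\norm{\Lambda^{-1}c\Omega-1}\le C\sqrt\vep$ and $\norm{\psi(t)}$ is
conserved, $\norm{\varphi-\psi_+}\le C\sqrt\vep$ at all times. Therefore
\begin{equation}\label{eq:scalar}
 \norm{\psi_+(t/\vep)-\rme^{-\ci t\Lambda/\vep}\psi_+}\le C\sqrt\vep .
\end{equation}
Next, uniformly for $x\in[\frac34\ommin,\frac32\ommax]$,
\begin{equation}\label{eq:contour}
 \cI\Bigl[\frac{2z}{x^2-z^2}\Bigr]=\rme^{-\ci tx/\vep}+O(\vep).
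\end{equation}
To see this, integrate clockwise around the rectangle with top $I+\ci s\vep$
and bottom $I-\ci$. The pole $z=x$ gives the first term. On the three added
sides the fraction is bounded, and
$|\rme^{-\ci tz/\vep}|=\rme^{t\im z/\vep}$ has integral $O(\vep)$. By the
spectral theorem we may put $x=\Lambda$ in \eqref{eq:contour}. With
\eqref{eq:scalar} and $c=1+O(\sqrt\vep)$, this proves \eqref{eq:rep}.

Finally, $2z(\Lambda+z)^{-1}$ is uniformly bounded, so for $\phi\in\ell_2$ the
spectral theorem gives
\[
 \int_I\rmd E\,\norm{R^*\phi}^2
 \le C\int_\R\rmd E\,\norm{(\Lambda-z^*)^{-1}c\phi}^2
 =\frac{C\pi}{s\vep}\norm{c\phi}^2 .
\]
Since $|\rme^{-\ci tz/\vep}|=\rme^{st}$, the Schwarz inequality applied to
$\mean{\phi,\cI[Rh]}$ yields \eqref{eq:stab}.
\end{proof}

We now look for an approximate solution of $R^{-1}w=\psi_+$. Let
$\Gamma(\zeta)=\int\rmd k\,(\omega(k)-\zeta)^{-1}$. On the real axis we take
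the boundary values from above, which are continuous by Lemma \ref{lem:rho}.
For $E\in I$ set
\begin{equation}\label{eq:theta}
 \theta(E)=D\Bigl(\tfrac32E+E^2\bigl(\Gamma(E)-\Gamma(-E)\bigr)\Bigr),
 \qquad \zeta=z+\vep\theta(E).
\end{equation}
The function $\theta$ is continuous, and
$\im\theta(E)=\pi DE^2\rho_E(\T^3)\ge0$. In particular,
\begin{equation}\label{eq:optical}
 2\im\theta(\omega(k))=\sigma(k).
\end{equation}
We split $R^{-1}=G^{-1}+v$, where
\[
 G=2z\,(\Omega^2-\zeta^2)^{-1},\qquad v_y=\frac{\zeta^2-z^2c_y^{-2}}{2z}.
\]
The operator $G$ is a nonrandom convolution. We write $G(x)$ for its kernel,
$\FT G(k)$ for its symbol, and $\norm G_q$ for the $\ell_q$-norm of the
kernel. The scattering amplitude of the site $y$, and its centred version, are
\begin{equation}\label{eq:tau}
 \tau_y=\frac{v_y}{1+G(0)v_y},\qquad X_y=\frac{\tau_y-\E[\tau_0]}{\lambda}.
\end{equation}
Partial fractions and the expansion of $c_y^{-2}$ give
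\begin{align*}
 G(0)&=\frac z\zeta\bigl(\Gamma(\zeta)-\Gamma(-\zeta)\bigr)
 =\Gamma(E)-\Gamma(-E)+o(1),\\
 v_y&=\sqrt\vep\,E\xi_y+\vep\bigl(\theta(E)-\tfrac32E\xi_y^2\bigr)
 +O(\vep^{3/2}).
\end{align*}
As $\tau_y=v_y-G(0)v_y^2+O(\vep^{3/2})$, the choice \eqref{eq:theta} cancels
the term of order $\vep$ in $\E[\tau_0]$. Thus
\begin{equation}\label{eq:cpa}
 \E[\tau_0]=o(\vep),\qquad \lambda X_y=\sqrt\vep\,E\xi_y+O(\vep),\qquad
 |X_y|\le1 .
\end{equation}

\begin{definition}
For finite $S\subset\Z^3$ let $X_S=\prod_{y\in S}X_y$. Define nonrandom vectors
$\phi_S\in\ell_2$ by $\phi_\emptyset=G\psi_+$ and
\begin{equation}\label{eq:phi}
 \phi_S(x)=-\lambda\sum_{y\in S}G(x-y)\,\phi_{S\setminus y}(y),
 \qquad S\neq\emptyset .
\end{equation}
Finally, let $a_{-1}=0$ and
\[
 w=\sum_{|S|\le N}X_S\,\phi_S,\qquad a_n=\sum_{|S|=n}\norm{\phi_S}^2 .
\]
\end{definition}

Thus $\phi_S$ is the sum over the paths which scatter once at each site of
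$S$. All these objects depend on $E$. A prime, as in $G'$, $\phi_S'$, or
$a_n'$, means that $E$ is replaced by a second energy $E'\in I$. By
independence,
\begin{equation}\label{eq:orth}
 \E[(X'_T)^*X_S]=\delta_{ST}\,\chi^{|S|},\qquad
 \chi=\E[(X_0')^*X_0],\qquad|\chi|\le1 .
\end{equation}
We show in Section \ref{sec:recursion} that $\int_I\rmd E\,a_n<\infty$. The
series for $w$ is therefore orthogonal and converges in mean square, jointly
in $E$ and $\xi$.

\begin{proposition}[Error term]\label{prop:error}
$\E\bigl[\norm{\psi_+(t/\vep)-\cI[w]}^2\bigr]\to0$, uniformly in $\psi$.
\end{proposition}

\begin{proposition}[Main term]\label{prop:limit}
The function $f_t$ is continuous and, uniformly in $\psi$,
\[
 \E\bigl[\mean{\cI[w],B_f\cI[w]}\bigr]-\mean{\psi_+,B_{f_t}\psi_+}\to0 .
\]
\end{proposition}

Since $\norm{B_f}\le1$ and $\norm{\psi_+(t/\vep)}\le1$, these two statements
imply Proposition \ref{prop:main}.

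\subsection{Bounds on the propagator}

Let $\kappa_f$ be the function on $\Z^3$ with Fourier transform
\[
 \FT\kappa_f(k)=\FT{G'}(k^-)^*f(k)\,\FT G(k^+).
\]
By \eqref{eq:B},
\begin{equation}\label{eq:kernel}
 \mean{G'(\cdot-y'),B_f\,G(\cdot-y)}
 =\rme^{-\ci\pi\vep p\cdot(y+y')}\kappa_f(y'-y).
\end{equation}

\begin{lemma}\label{lem:G}
With $d_E(k)=\vep+|\omega(k)-E|$,
\begin{gather}
 |\FT G(k)|+|\FT G(k^\pm)|\le\frac C{d_E(k)},\qquad
 \lambda^2\norm G_2^2\le\frac18,\qquad
 \int_I\rmd E\,a_0\le\frac C\vep,\label{eq:G2}\\
 \norm G_4\le C\vep^{\gamma/8-1/4},\qquad
 \norm{\kappa_f}_4\le\frac{C\vep^{\gamma/8-1/4}}{\vep+|E-E'|}.\label{eq:G4}
\end{gather}
\end{lemma}

\begin{proof}
For small $\vep$ we have $|\omega+\zeta|\ge|z|$, and hence
$|\FT G|\le2/|\omega-\zeta|$. The first bound follows from
$\im\zeta\ge s\vep$, $\zeta=E+O(\vep)$, and
$\omega(k^\pm)=\omega(k)+O(\vep)$. By Lemma \ref{lem:rho}, the distribution
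of $\omega$ under $\rmd k$ has density at most $\bar\rho$. Thus
$\norm G_2^2\le4\pi\bar\rho/(s\vep)$, which is the second bound by
\eqref{eq:parameters}. The third follows from
$\int\rmd E\,d_E(k)^{-2}=2/\vep$.

Suppose now that $|\FT h|\le d_E^{-1}+d_{E'}^{-1}$. Parseval's formula for
$h^2$ reads
\[
 \norm h_4^4=\int\rmd k\,\rmd k_1\rmd k_2\,
 \FT h(k)\,\FT h(k_1)\,\FT h(k_2)^*\,\FT h(k_1-k_2+k)^* .
\]
Apply (DR4) with $\eta=\vep$ to the integral over $k_1,k_2$, and then use
$\int\rmd k\,d_E^{-1}\le C|\ln\vep|$. After absorbing the logarithms we get
$\norm h_4^4\le C\vep^{\gamma/2-1}$. This gives both bounds in \eqref{eq:G4},
because
\[
 |\FT\kappa_f|\le\frac C{d_Ed_{E'}}
 =\frac C{d_E+d_{E'}}\Bigl(\frac1{d_E}+\frac1{d_{E'}}\Bigr)
\]
and $d_E+d_{E'}\ge\vep+|E-E'|$.
\end{proof}

\subsection{The recursion}\label{sec:recursion}

The next estimate measures how much of $\phi_S$ lies near the sites of $S$.
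It will control both interference and recollisions.

\begin{lemma}[Basic estimate]\label{lem:basic}
For $n\ge0$ and $h:\Z^3\to[0,\infty)$ let
\[
 Q_n(h)=\sum_{|S|=n}\sum_{y\in S}\sum_{x}h(x-y)\,|\phi_S(x)|^2 .
\]
Then
\[
 Q_n(h)\le n^2\lambda^2a_{n-1}\sup_{x_0}\sum_xh(x)\,|G(x-x_0)|^2 .
\]
\end{lemma}

\begin{proof}
Clearly $Q_0=0$. For $|S|=n\ge1$, the Schwarz inequality in \eqref{eq:phi}
gives
\[
 |\phi_S(x)|^2\le n\lambda^2\sum_{y'\in S}|G(x-y')|^2\,
 |\phi_{S\setminus y'}(y')|^2 .
\]
Multiply by $h(x-y)$, sum over $x$, and then over the $n$ sites $y\in S$. It
remains to note that
\[
 \sum_{|S|=n}\sum_{y'\in S}|\phi_{S\setminus y'}(y')|^2
 =\sum_{|T|=n-1}\sum_{y'\notin T}|\phi_T(y')|^2\le a_{n-1}. \qedhere
\]
\end{proof}

The choice $h=1$ gives $a_n\le na_{n-1}/8$ for $n\ge1$. So all $a_n$ are
finite and integrable over $I$, and the sums below converge absolutely. To
improve on this factorial bound, define
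\[
 b_n(f)=\sum_{|S|=n}\mean{\phi_S',B_f\phi_S},\qquad
 \Delta=\frac{\vep^{1+\gamma/4}}{\vep+|E-E'|}.
\]

\begin{lemma}[Recursion]\label{lem:recursion}
For all $n\ge1$, with $C$ independent of $n$,
\[
 \bigl|b_n(f)-\lambda^2\kappa_f(0)\,b_{n-1}(1)\bigr|
 \le Cn^2\Delta\,(a_{n-2}\,a_{n-2}')^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:kernel},
\[
 b_n(f)=\lambda^2\sum_{|S|=n}\ \sum_{y,y'\in S}
 \rme^{-\ci\pi\vep p\cdot(y+y')}\kappa_f(y'-y)\,
 \phi'_{S\setminus y'}(y')^*\,\phi_{S\setminus y}(y).
\]
Let $h(x)=|\kappa_f(x)|+|\kappa_f(-x)|$ and
$A=\lambda^2\bigl(Q_{n-1}(h)\,Q'_{n-1}(h)\bigr)^{1/2}$.

The terms with $y=y'$ add up to
\[
 \lambda^2\kappa_f(0)\sum_{|T|=n-1}\sum_{y\notin T}
 \rme^{-\ci2\pi\vep p\cdot y}\phi'_T(y)^*\phi_T(y).
\]
If the sites $y\in T$ are included as well, this becomes
$\lambda^2\kappa_f(0)b_{n-1}(1)$. By the Schwarz inequality the added terms
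contribute at most $A$, since they involve only the part $x=y$ of
$Q_{n-1}(h)$ and $Q_{n-1}'(h)$.

For the terms with $y\ne y'$, put $T=S\setminus y$ and observe that
$y'\in T$. This gives
\begin{align*}
 \sum_{|S|=n}\ \sum_{\substack{y,y'\in S\\ y\ne y'}}
 h(y-y')\,|\phi_{S\setminus y}(y)|^2
 &=\sum_{|T|=n-1}\sum_{y'\in T}\sum_{y\notin T}h(y-y')\,|\phi_T(y)|^2\\
 &\le Q_{n-1}(h).
\end{align*}
As $h$ is even, the primed factor obeys the same bound with $Q_{n-1}'(h)$.
By the Schwarz inequality these terms also contribute at most $A$.

Lemma \ref{lem:basic}, H\"older's inequality, and Lemma \ref{lem:G} now give
\[
 \lambda^2Q_{n-1}(h)\le n^2\lambda^4\norm h_4\norm G_4\norm G_2\,a_{n-2}
 \le Cn^2\Delta\,a_{n-2},
\]
and likewise for $Q'_{n-1}(h)$. This bounds $2A$ as claimed.
\end{proof}

\begin{corollary}\label{cor:decay}
For $0\le n\le N$ one has $a_n\le4^{-n}a_0$. In particular,
$a_N\le\vep^2a_0$.
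\end{corollary}

\begin{proof}
Use Lemma \ref{lem:recursion} with $p=0$, $f=1$, and $E'=E$. Then $b_n=a_n$
and $\kappa_1(0)=\norm G_2^2$, so we obtain \eqref{eq:introrec}. Since
$N^2\vep^{\gamma/4}\to0$, for small $\vep$ it follows that
\[
 a_n\le\tfrac18a_{n-1}+\tfrac1{32}a_{n-2},\qquad1\le n\le N .
\]
The claim follows by induction, because $\frac48+\frac{16}{32}=1$.
\end{proof}

\subsection{The error term (proof of Proposition \ref{prop:error})}

We compute the residual $r=(G^{-1}+v)w-\psi_+$ at a site $x$. The wave
incident on $x$ is
\[
 \win(x)=\sum_{|S|<N,\ x\notin S}X_S\,\phi_S(x).
\]
For $S\ne\emptyset$, the value of $G^{-1}\phi_S$ at $x$ is
$-\lambda\phi_{S\setminus x}(x)$ if $x\in S$, and zero otherwise. Hence
\begin{equation}\label{eq:Ginvw}
 (G^{-1}w)(x)=\psi_+(x)-\lambda X_x\win(x).
\end{equation}
For $x\in S$ we separate the term $y=x$ in \eqref{eq:phi} and call the rest
\[
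 \widetilde\phi_S(x)=-\lambda\sum_{y\in S\setminus x}
 G(x-y)\,\phi_{S\setminus y}(y).
\]
Sorting the sets $S$ in $w(x)$ by whether they contain $x$, we find
\begin{align}
 w(x)&=\bigl(1-\lambda G(0)X_x\bigr)\win(x)+\werr(x),\label{eq:wsplit}\\
 \werr(x)&=\sum_{|S|=N,\ x\notin S}X_S\,\phi_S(x)
 +\sum_{|S|\le N,\ x\in S}X_S\,\widetilde\phi_S(x).\nonumber
\end{align}
By \eqref{eq:tau},
$v_x-\lambda X_x(1+G(0)v_x)=(1+G(0)v_x)\E[\tau_0]$. Therefore
\eqref{eq:Ginvw} and \eqref{eq:wsplit} give the exact formula
\begin{equation}\label{eq:residual}
 r(x)=\bigl(1+G(0)v_x\bigr)\E[\tau_0]\,\win(x)+v_x\,\werr(x).
\end{equation}

By \eqref{eq:orth} and Corollary \ref{cor:decay},
$\E[\norm{\win}^2]\le2a_0$. To estimate $\werr$, let $h(x)=|G(-x)|^2$. The
Schwarz inequality, the substitution $T=S\setminus y$, and Lemma
\ref{lem:basic} give, for $n\ge1$,
\[
 \sum_{|S|=n}\sum_{x\in S}|\widetilde\phi_S(x)|^2
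 \le n\lambda^2Q_{n-1}(h)\le n^3\lambda^4\norm G_4^4\,a_{n-2}
 \le Cn^3\vep^{1+\gamma/2}a_{n-2}.
\]
Using \eqref{eq:orth} and Corollary \ref{cor:decay} once more,
\[
 \E[\norm{\werr}^2]\le a_N+C\vep^{1+\gamma/2}\sum_{n=1}^Nn^3a_{n-2}
 \le C\vep^{1+\gamma/2}a_0 .
\]
In \eqref{eq:residual} we have $\E[\tau_0]=o(\vep)$ and
$|v_x|\le C\sqrt\vep$. Thus $\E[\norm r^2]\le o(\vep^2)\,a_0$. Since
$w-R\psi_+=Rr$, the bounds \eqref{eq:stab} and \eqref{eq:G2} yield
\[
 \E\bigl[\norm{\cI[w]-\cI[R\psi_+]}^2\bigr]
 \le\frac C\vep\int_I\rmd E\,\E[\norm r^2]=o(1).
\]
Together with \eqref{eq:rep}, this proves Proposition \ref{prop:error}. \qed

\section{The main term (proof of Proposition \ref{prop:limit})}
\label{sec:mainterm}

\subsection{Summation of the recursion}

By \eqref{eq:orth},
\[
 Z_f:=\E[\mean{w',B_fw}]=\sum_{n=0}^N\chi^nb_n(f).
\]
Let $L^\vep_f=\lambda^2\chi\,\kappa_f(0)$. By \eqref{eq:G2},
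$|L_f^\vep|\le\lambda^2\norm G_2\norm{G'}_2\le\frac18$. Multiply the recursion
of Lemma \ref{lem:recursion} by $\chi^n$, sum over $1\le n\le N$, and use
Corollary \ref{cor:decay}. The result is
\[
 Z_f=b_0(f)+L_f^\vep Z_1+O\bigl(\Delta(a_0a_0')^{1/2}\bigr).
\]
Here the boundary term has been included in the error, as
$|b_N(1)|\le\vep^2(a_0a_0')^{1/2}$ and $\vep^2\le C\Delta$. Solving first for
$Z_1$, we obtain
\begin{equation}\label{eq:ladder}
 Z_f=b_0(f)+\frac{L_f^\vep}{1-L_1^\vep}\,b_0(1)
 +O\bigl(\Delta(a_0a_0')^{1/2}\bigr).
\end{equation}

With $\beta=2s-\ci(E-E')/\vep$, the definition of $\cI$ gives
\[
 \E\bigl[\mean{\cI[w],B_f\cI[w]}\bigr]
 =\frac1{4\pi^2}\int_{I^2}\rmd E\,\rmd E'\,\rme^{\beta t}Z_f .
\]
The error in \eqref{eq:ladder} contributes at most
\[
 C\int_{I^2}\rmd E\,\rmd E'\,\Delta\,(a_0+a_0')
 \le C\vep^{1+\gamma/4}|\ln\vep|\int_I\rmd E\,a_0
 \le C\vep^{\gamma/4}|\ln\vep| .
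\]
Since $\phi_\emptyset=G\psi_+$, the other two terms contribute
$\mean{\psi_+,B_{F^\vep}\psi_+}$, where $F^\vep=F_0^\vep+F_1^\vep$ and
\begin{align}
 F_0^\vep(k)&=\cI[\FT G(k^-)]^*\,f(k)\,\cI[\FT G(k^+)],\label{eq:F0}\\
 F_1^\vep(k)&=\frac1{4\pi^2}\int_{I^2}\rmd E\,\rmd E'\,\rme^{\beta t}\,
 \FT{G'}(k^-)^*\,\FT G(k^+)\,\frac{L_f^\vep}{1-L_1^\vep}.\label{eq:F1}
\end{align}
These functions do not depend on $\psi$. It therefore suffices to show that
$f_t$ is continuous and that $F^\vep\to f_t$ uniformly. By compactness of
$\T^3$, both statements follow from
\begin{equation}\label{eq:goal}
 F^\vep(k_\vep)\to f_t(k_0)\qquad
 \text{for all sequences }\vep\to0,\ k_\vep\to k_0 .
\end{equation}

\subsection{Convergence to the Boltzmann evolution}

Fix such sequences, and put
\[
 E_\vep=\omega(k_\vep),\quad E_0=\omega(k_0),\quad\theta_0=\theta(E_0),\quad
 \sigma_0=\sigma(k_0),\quad u_0=u(k_0).
\]
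We substitute $E=E_\vep+\vep\alpha$ and $E'=E_\vep+\vep\alpha'$. Then
$\beta=2s-\ci(\alpha-\alpha')$, and the ranges of $\alpha$ and $\alpha'$
exhaust $\R$ as $\vep\to0$. Recall that
$\omega(k^\pm)=\omega(k)\pm\vep u(k)/2+O(\vep^2)$. For fixed
$\alpha,x\in\R$ it follows that, uniformly on the level set
$\omega(k)=E_\vep+\vep x$,
\begin{equation}\label{eq:Glimit}
 \vep\FT G(k^\pm)=\frac1{x\pm u(k)/2-\alpha-\ci s-\theta_0}+o(1).
\end{equation}
On the same level set, \eqref{eq:G2} provides the majorant
\begin{equation}\label{eq:majorant}
 |\vep\FT G(k^\pm)|\le Cj(x-\alpha),\qquad j(x)=(1+|x|)^{-1}.
\end{equation}

\paragraph{No collision.}
Let $G^0$ be defined like $G$, with $\theta$ replaced by $0$. It satisfies
\eqref{eq:Glimit} without the term $\theta_0$, and also \eqref{eq:majorant}.
Since $\FT G-\FT{G^0}=(\zeta^2-z^2)\,\FT G\,\FT{G^0}/(2z)$, we have
$\vep|\FT G-\FT{G^0}|\le Cj(\alpha)^2$ at the points $k_\vep^\pm$. Dominated
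convergence and the residue theorem give
\begin{align*}
 &\rme^{\ci tE_\vep/\vep}\,\cI\bigl[(\FT G-\FT{G^0})(k_\vep^\pm)\bigr]\\
 &\qquad\to\int_{\R+\ci s}\frac{\rmd\eta}{2\pi\ci}\,\rme^{-\ci t\eta}
 \Bigl(\frac1{\pm u_0/2-\theta_0-\eta}-\frac1{\pm u_0/2-\eta}\Bigr)
 =\rme^{\mp\ci tu_0/2}\bigl(\rme^{\ci t\theta_0}-1\bigr).
\end{align*}
By \eqref{eq:contour},
$\rme^{\ci tE_\vep/\vep}\cI[\FT{G^0}(k_\vep^\pm)]\to\rme^{\mp\ci tu_0/2}$.
We add the two limits, insert them into \eqref{eq:F0}, and use
\eqref{eq:optical}. This gives
\begin{equation}\label{eq:F0limit}
 F_0^\vep(k_\vep)\to\rme^{-t(\sigma_0+\ci u_0)}f(k_0).
\end{equation}

\paragraph{At least one collision.}
For real $u$, the residue theorem and \eqref{eq:optical} give
\begin{equation}\label{eq:residue}
 \int_\R\frac{\rmd x}
 {(x-\frac u2-\alpha'+\ci s-\theta_0^*)(x+\frac u2-\alpha-\ci s-\theta_0)}
 =\frac{2\pi}{\beta+\sigma_0+\ci u}.
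\end{equation}
Decomposing $\rmd k$ into level sets by Lemma \ref{lem:rho}, we write
\[
 L_f^\vep=\frac{\lambda^2\chi}\vep\int_\R\rmd x
 \int\rho_{E_\vep+\vep x}(\rmd k)\;
 \vep\FT{G'}(k^-)^*\,f(k)\,\vep\FT G(k^+).
\]
Fix $\alpha$ and $\alpha'$. Then $\lambda^2\chi/\vep\to DE_0^2$ by
\eqref{eq:cpa}, and $\rho_{E_\vep+\vep x}\to\rho_{E_0}$ weakly for each $x$.
By \eqref{eq:Glimit}, \eqref{eq:majorant}, and \eqref{eq:residue}, dominated
convergence yields
\begin{equation}\label{eq:Llimit}
 L_f^\vep\to L_f(\beta):=\int\nu_{k_0}(\rmd k)\,
 \frac{f(k)}{\beta+\sigma_0+\ci u(k)} .
\end{equation}
In particular, $|L_1(\beta)|\le\frac18$ on the line $\re\beta=2s$.

The majorant also shows that $|L_f^\vep|\le C(j*j)(\alpha-\alpha')$. In the
variables $\alpha,\alpha'$, the integrand of $F_1^\vep(k_\vep)$ is thus bounded
by $Cj(\alpha)j(\alpha')(j*j)(\alpha-\alpha')$. This function has integral
$C\norm{j*j}_{L^2}^2$, which is finite by Young's inequality because
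$j\in L^{4/3}$. We may therefore pass to the limit in \eqref{eq:F1}, using
\eqref{eq:Llimit} and \eqref{eq:Glimit} with $x=0$. The integral at fixed
$\alpha-\alpha'$ is again \eqref{eq:residue}, and we conclude that
\begin{equation}\label{eq:F1limit}
 F_1^\vep(k_\vep)\to\int_{2s-\ci\infty}^{2s+\ci\infty}
 \frac{\rmd\beta}{2\pi\ci}\,\frac{\rme^{\beta t}}{\beta+\sigma_0+\ci u_0}\,
 \frac{L_f(\beta)}{1-L_1(\beta)} .
\end{equation}

\paragraph{Identification of the limit.}
On the level set $\{\omega=E_0\}$, which carries $\nu_{k_0}$, we have
$\nu_k=\nu_{k_0}$. Let $m(t)=\int\nu_{k_0}(\rmd k)f_t(k)$, a bounded function
of $t\ge0$. Conditioning \eqref{eq:ft} on the first jump gives, for $k$ in
this level set,
\begin{equation}\label{eq:renewal}
 f_t(k)=\rme^{-t(\sigma_0+\ci u(k))}f(k)
 +\int_0^t\rmd t'\,\rme^{-(t-t')(\sigma_0+\ci u(k))}m(t').
\end{equation}
Integrate against $\nu_{k_0}$ and take the Laplace transform in $t$. The
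transform $\widetilde m$ of $m$ then satisfies
$\widetilde m=L_f+L_1\widetilde m$. At $k=k_0$, the last term of
\eqref{eq:renewal} therefore has, on $\re\beta=2s$, the Laplace transform
\[
 \frac1{\beta+\sigma_0+\ci u_0}\,\frac{L_f(\beta)}{1-L_1(\beta)}
 =O(|\beta|^{-2}).
\]
That term is continuous in $t$, so by Fourier inversion it equals the right
hand side of \eqref{eq:F1limit}. The first term of \eqref{eq:renewal} is the
right hand side of \eqref{eq:F0limit}. This proves \eqref{eq:goal}, and with
it Proposition \ref{prop:limit} and Theorem \ref{thm:main}. \qed

\appendix

\section{Level set measures}

The following lemma corresponds to \cite[Appendix A]{LS}.

\begin{lemma}\label{lem:rho}
The weak limit \eqref{eq:rho} exists for every $E\in\R$. The measures $\rho_E$
are positive, uniformly bounded, weakly continuous in $E$, and carried by
$\{\omega=E\}$. For continuous $g$ on $\T^3$ and $h$ on $\R$,
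\begin{equation}\label{eq:coarea}
 \int_{\T^3}\rmd k\,h(\omega(k))\,g(k)
 =\int_\R\rmd E\,h(E)\int\rho_E(\rmd k)\,g(k).
\end{equation}
The function $\Gamma(\zeta)=\int\rmd k\,(\omega(k)-\zeta)^{-1}$ extends
continuously from $\im\zeta>0$ to $\im\zeta\ge0$, and
$\im\Gamma(E)=\pi\rho_E(\T^3)$ for real $E$.
\end{lemma}

\begin{proof}
Let $g$ be smooth. By (DR3), the image of $g(k)\,\rmd k$ under $\omega$ has an
integrable Fourier transform. It thus has a bounded continuous density, which
we call $E\mapsto\rho_E(g)$. This is linear in $g$ and nonnegative for
$g\ge0$. So $\rho_E$ extends to a positive measure, whose mass $\rho_E(1)$ is
bounded in $E$. Continuity in $E$ and \eqref{eq:coarea} extend to continuous
$g$ by uniform approximation. If $g$ vanishes near $\{\omega=E\}$, the density
vanishes near $E$, which proves the statement on the support. Taking for $h$
the Poisson kernel gives \eqref{eq:rho}. Finally,
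\[
 \Gamma(\zeta)=\ci\int_0^\infty\rmd t\,\rme^{\ci t\zeta}
 \int_{\T^3}\rmd k\,\rme^{-\ci t\omega(k)}
\]
is continuous on $\im\zeta\ge0$ by (DR3), and \eqref{eq:rho} identifies its
imaginary part on $\R$.
\end{proof}

\section{The initial Wigner function}

The following lemma corresponds to \cite[Lemma 3.1]{LS}.

\begin{lemma}\label{lem:initial}
Under Assumption \ref{ass:IC}, for all $p\in\R^3$ and $f\in C(\T^3)$,
\[
 \lim_{\vep\to0}\mean{\psi_+^\vep,B_{p,f}\psi_+^\vep}
 =\int\mu_0(\rmd x\,\rmd k)\,\rme^{-\ci2\pi p\cdot x}f(k).
\]
\end{lemma}

\begin{proof}
By (IC1) and the density of trigonometric polynomials, we may take
$f(k)=\rme^{\ci2\pi n\cdot k}$ with $n\in\Z^3$. Then
\[
 \mean{\psi_+^\vep,B_{p,f}\psi_+^\vep}
 =\sum_y\psi^\vep_+(y-n)^*\,\psi^\vep_+(y)\,
 \rme^{-\ci2\pi\vep p\cdot(y-n/2)} .
\]
Choose $g\in C_c^\infty(\R^3)$ with $0\le g\le1$ and $g(x)=1$ for $|x|\le2$.
Define the test function $J_M$ by
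$J_M(x,k)^*=g(x/M)\,\rme^{-\ci2\pi p\cdot x}f(k)$. By \eqref{eq:wigner},
$\mean{J_M,W_{++}^\vep[\psi^\vep]}$ is the above sum with the additional
factor $g(\vep(y-n/2)/M)$. When $\vep|n|\le M$, the two sums differ by at most
\[
 \norm{\psi^\vep}\Bigl(\sum_{|y|>M/\vep}|\psi^\vep(y)|^2\Bigr)^{1/2}.
\]
Let $\vep\to0$, using (IC3). Then let $M\to\infty$, using (IC2) and dominated
convergence for $\mu_0$.
\end{proof}

\end{document}
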